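\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Bounds on the Proton Spin from Chiral Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lowest-order calculations with particular cutoffs and valence distributions
found that Goldstone boson emission by constituent quarks leaves the quark spin
$\Delta\Sigma$ of the proton above $1/2$. We replace this finding by optimal
inequalities. For axialvector coupling and constituent masses,
$\Delta\Sigma\ge g_A-2/3\simeq0.61$ for every three-quark wave function,
coupling strength and non-increasing form factor that ends at the chiral scale.
The same bound holds for any number of bosons and any cutoff in models with a
kinematic spin operator. For such models we also remove the assumption that the
quarks are dressed independently. Every state of three quarks and spinless
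bosons obeys $\Delta\Sigma\ge\frac32(g_A-1)$ and
$\Delta u-5\Delta d-3\Delta s\le3$. A pion cloud gives
$\Delta\Sigma\ge g_A+I_G-1\simeq0.53$, where $I_G$ is the Gottfried sum.
\end{abstract}
\maketitle

\section{Introduction}

In the nonrelativistic quark model the three valence quarks carry all of the
proton spin, $\Delta\Sigma=\Delta u+\Delta d+\Delta s=1$, and the axial charge
is $g_A=\Delta u-\Delta d=5/3$. The measured values are
$\Delta\Sigma=0.330\pm0.039$~\cite{HERMES} and $g_A=1.2754\pm0.0013$~\cite{PDG}.
Spontaneous breaking of chiral symmetry surrounds the quarks with Goldstone
bosons, which lower both numbers. Weber~\cite{W99,W98} and Suzuki and
Weise~\cite{SW} found that, with constituent quark masses, this reduction stops
above $\Delta\Sigma=1/2$, because emission often leaves the quark helicity
unchanged.

That conclusion rests on one-boson states, on chosen cutoffs and valence
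distributions, and on the independent dressing of each quark. Here we derive
inequalities that remove these restrictions in turn. For independently dressed
constituent quarks we obtain
\begin{equation}
\Delta\Sigma\ \ge\ g_A-\tfrac23 .
\label{main}
\end{equation}
Three bare quarks with a $D$-wave admixture already reach this value. At fixed
$g_A$, therefore, dressing the quarks does not lower the smallest possible quark
spin at all. Equation~(\ref{main}) is a case of an optimal bound that holds for
any number of bosons and any amount of helicity flip. We also find optimal
bounds for clouds that are correlated with the three quarks in an arbitrary way.

The helicity non-flip probabilities are bounded in Sect.~II. The inequalities
for the spin fractions are derived and compared with the data in Sect.~III.

\section{Quark Helicity Flip from Chiral Dynamics}

Below the scale $\Lambda_\chi=4\pi f_\pi\simeq1.17$ GeV, the chiral quark
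model~\cite{MG} couples quarks to the Goldstone octet $\Phi_i$ through
\begin{equation}
{\cal L}_{int}=-\frac{g}{2f_\pi}\sum_{i=1}^8
\bar q\gamma^\mu\gamma_5\lambda_i q\;\partial_\mu\Phi_i .
\label{lint}
\end{equation}
As in Refs.~\cite{W99,SW}, we take isospin to be exact and let antiquarks occur
only inside the spinless bosons. The spin fractions then count the spins of the
quarks outside the bosons.

Eichten, Hinchliffe and Quigg~\cite{EHQ} related these fluctuations to the spin
and flavor content of the proton. Good fits followed~\cite{CL,WSK}, with every
emission taken to flip the helicity. The non-flip terms were restored in
Refs.~\cite{SW,W98,W99}. Suzuki and Weise also observed that a cutoff tuned to
$\Delta\Sigma\simeq0.3$ spoils $g_A$. Later work added the Melosh rotation of an
SU(6) input~\cite{ZM}. Garvey~\cite{Ga} showed that, for $N\pi$ and $\Delta\pi$
states, the orbital angular momentum equals $\bar d-\bar u$. Smaller values of
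$\Delta\Sigma$ have been reached with further ingredients, such as pair terms
in the axial current~\cite{QCW}, gluon exchange currents~\cite{MT} and singlet
evolution~\cite{LWLT}. A recent nonperturbative study of a scalar model finds
multi-pion components to be important~\cite{Cao}.

Two of our tools have precedents. Sorting states by the isospin of the
spectators is familiar from the static model~\cite{HT} and from parton
positivity~\cite{Na}. Di Salvo~\cite{DS} argued that valence polarizations are
at least $-1/3$, using Soffer's inequality and a common rest-frame spin density
for helicity and transversity. We prove the first-moment statement that we need
without the latter assumption.

\emph{Isospin channels.} Consider a state with $I=I_3=1/2$, either a dressed $u$
quark or the proton, and single out one quark. There are three orthogonal
channels. In the channels $T=0$ and $T=1$ the quark is $u$ or $d$, and everything
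else has isospin $T$. In the channel $T=s$ the quark is strange. The channel
projectors commute with rotations and with the momentum, spin and flavor
projectors of the quark, so the channels do not interfere. By the
Clebsch--Gordan coefficients, the quark is a $u$ with probability $1$ for $T=0$
and $1/3$ for $T=1$, whatever its spin and momentum.

For a dressed quark with any number of bosons, let $P_T$ be the probability of
channel $T$, so that $P_0+P_1+P_s=1$. The bare component belongs to $T=0$. Let
$\nu_T$ be the fraction of channel $T$ in which the helicity is not flipped, and
put $h_T=(2\nu_T-1)P_T$. Independent dressing means that the quark distributions
are convolutions of splitting functions with valence distributions
$\Delta u^0$ and $\Delta d^0$. Their first moments are then
\begin{equation}
\begin{aligned}
\Delta\Sigma&=\rho_0\,\Sigma^0, & \rho_0&=h_0+h_1+h_s, &
\Sigma^0&=\Delta u^0+\Delta d^0,\\
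g_A&=\rho_3\,G^0, & \rho_3&=h_0-\tfrac13h_1, & G^0&=\Delta u^0-\Delta d^0,
\end{aligned}
\label{conv}
\end{equation}
and $\Delta s=h_s\Sigma^0$.

\emph{One-boson emission.} In lowest order $\nu_1=\nu_\pi$ and $\nu_s=\nu_K$,
while $\eta$ and $\eta'$ emission belong to $T=0$. Let a quark of mass $m$ emit
a boson of mass $\mu$, momentum fraction $y$ and virtuality $\tau=-t$. Let the
recoil quark have mass $m+\delta$ with $\delta\ge0$. The splitting functions of
Eq.~(\ref{lint}), given in Eqs.~(4)--(9) of Ref.~\cite{W99}, yield the total and
non-flip probabilities
\begin{equation}
\begin{pmatrix}{\cal P}\\ {\cal N}\end{pmatrix}
=C\int_0^\infty\frac{\phi(\tau)\,d\tau}{(\tau+\mu^2)^2}
\int_0^{Y}dy\;y\begin{pmatrix}Q(Y)\\ Q(y)\end{pmatrix},
\qquad Q(y)=\frac{(\delta+ym)^2}{1-y}.
\label{split}
\end{equation}
Here $\tau+\delta^2=Q(y)+k_\perp^2/(1-y)$, so the endpoint $Y(\tau)$ is fixed by
$Q(Y)=\tau+\delta^2$. We have replaced the sharp cutoff by any non-increasing
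$\phi\ge0$ that vanishes for $\tau>\Lambda_\chi^2$. It may differ from boson to
boson. The constant $C$ contains the coupling and cancels in
$\nu={\cal N}/{\cal P}$.

Since $(\delta+ym)/(\delta+Ym)\ge y/Y$, the non-flip fraction at fixed $\tau$ is
at least
\begin{equation}
f(Y)=\frac{2(1-Y)}{Y^4}\int_0^Y\frac{y^3\,dy}{1-y}
=\frac12-2\sum_{j\ge1}\frac{Y^j}{(j+3)(j+4)},
\label{fY}
\end{equation}
with equality for $\delta=0$. The series shows that $f$ decreases and that
$\nu_\pi\le1/2$. Moreover $\tau\ge m^2Y^2/(1-Y)$. For $m\ge0.325$ GeV the cutoff
therefore enforces $Y\le14/15$, and for any boson mass
\begin{equation}
\nu\ \ge\ f(14/15)=0.1876\ldots>\tfrac16 .
\label{nuK}
\end{equation}
This is all we need for the kaon.

For the pion we use the decrease of the propagator as well. Set $m=1$ and choose
$b\ge m_\pi^2$ and $\bar\tau\ge\Lambda_\chi^2$. Compare with the reference case
$\mu^2=b$, $\phi=\theta(\bar\tau-\tau)$, $C=1$. The ratio of the actual
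$\tau$ weight to the reference weight is proportional to
\[
r(\tau)=\phi(\tau)\left(\frac{\tau+b}{\tau+m_\pi^2}\right)^2 .
\]
Both $r$ and $f$ are non-increasing in $\tau$. Averaging
$[r(\tau)-r(\tau')][f(\tau)-f(\tau')]\ge0$ over the reference weight in both
variables gives
$\nu_\pi=\langle rf\rangle/\langle r\rangle\ge\langle f\rangle$.
Thus $\nu_\pi$ is at least the ratio ${\cal N}/{\cal P}$ of the reference case.

The reference integrals are elementary. Now let $Y$ denote the endpoint at
$\bar\tau=Y^2/(1-Y)$, and put
\[
L=-\ln(1-Y),\qquad q(y)=y^2+b(1-y),\qquad J_n=\int_0^Y\frac{y^n\,dy}{q(y)} .
\]
Integrating first over $\tau$, and for ${\cal P}$ then by parts in $y$, we get
\begin{align}
{\cal N}&=J_3-\frac{L-Y-Y^2/2-Y^3/3}{\bar\tau+b},\nonumber\\
{\cal P}&=\frac{L-Y}{2}-\frac34Y^2+2J_3-\frac b2J_2
+\frac{bY^2}{2(\bar\tau+b)} .
\label{closed}
\end{align}
The $J_n$ follow from $J_0$ by $2J_1=\ln[q(Y)/b]+bJ_0$ and
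$J_{n+2}=Y^{n+1}/(n+1)+b(J_{n+1}-J_n)$. Three choices of $b$ and $Y$ are
evaluated in Table~\ref{tab1}. For constituent masses the first row gives
\begin{equation}
\nu_\pi>0.294>\tfrac27 .
\label{nupi}
\end{equation}

\begin{table}[tbh]
\caption{\label{tab1}Lower bounds on the pion non-flip fraction from
Eq.~(\ref{closed}), for $m_\pi\le0.14$ GeV and $\Lambda_\chi\le1.17$ GeV. The
last column follows from Eq.~(\ref{master}) with $g_A=1.2754$.}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$m$ (GeV) & $b$ & $Y$ & $J_2$ & $J_3$ & ${\cal N}$ & ${\cal P}$ &
$\nu_\pi>$ & $\Delta\Sigma>$\\
\hline
$\ge0.325$ & $1/4$ & $14/15$ & 0.5116 & 0.3222 & 0.2420 & 0.8226 & 0.294 & 0.608\\
$\ge0.14$ & $1$ & $72/73$ & 0.3818 & 0.2773 & 0.2426 & 1.2929 & 0.187 & 0.517\\
$\ge0.07$ & $4$ & $281/282$ & 0.2239 & 0.1787 & 0.1653 & 1.4947 & 0.110 & 0.435\\
\hline
\end{tabular}
\end{table}

\emph{Any number of bosons.} We say that a model has \emph{kinematic spin} if
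rotations act on its rest-frame wave functions as they do without interactions,
and if each quark contributes to $\Delta q$ through one of these operators:
\begin{enumerate}
\item[(i)] $\sigma_z$, for Pauli spinors;
\item[(ii)] $\gamma^0\gamma^3\gamma_5={\rm diag}(\sigma_z,\sigma_z)$, for Dirac
wave functions;
\item[(iii)] the light-front helicity $\vec\sigma\cdot\hat n$, for canonical
spinors.
\end{enumerate}
In case (iii) the unit vector $\hat n$ is tilted from $\hat z$ toward the quark
momentum $\vec k$ by the Melosh angle $\omega$~\cite{Me,Ma},
\begin{equation}
\tan\frac\omega2=\frac{k_\perp}{m+E+k_z},\qquad E=\sqrt{m^2+\vec k^{\,2}} .
\label{melosh}
\end{equation}
This class contains static-source and potential models, valence bag models with
a meson cloud, and light-front models of Bakamjian--Thomas type~\cite{KP}. The
interaction is otherwise arbitrary. Light-front perturbation theory, whose spin
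operator depends on the interaction, is not in this class. That is why we
treated Eq.~(\ref{split}) separately.

Take a $J=1/2$ state of such a model and project it on a channel $T$. Let $p_T$
be the probability of the channel. Let $A_T$ be the contribution of the chosen
quark to the spin fractions, that is, half the difference between the
expectation values of its spin operator for parent spin up and down.

Fix $\vec k$ and quantize all spins along $\hat k$. For a parent spinor $\chi$
the wave function is
\[
\sum_{h,\lambda=\pm1/2}\chi_\lambda\;|h\rangle\otimes\xi_{h\lambda}.
\]
Here $h$ is the quark spin, and the vectors $\xi_{h\lambda}$ contain all other
variables, including the Fock sector and, in case (ii), the index that
distinguishes upper from lower components. Invariance under rotations about
$\hat k$ gives $\xi_{h\lambda}$ the angular momentum $\lambda-h$ along that
axis. Hence the four vectors are orthogonal, except possibly for the pair
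$\xi_{++}$, $\xi_{--}$. Define
\[
\alpha=\tfrac14\|\xi_{++}+\xi_{--}\|^2,\qquad
\beta=\tfrac14\|\xi_{++}-\xi_{--}\|^2,\qquad
\gamma=\tfrac12\left(\|\xi_{+-}\|^2+\|\xi_{-+}\|^2\right).
\]
These are non-negative and, by rotational invariance, depend only on $|\vec k|$.
The spin-averaged probability density is $\alpha+\beta+\gamma$.

Let $\vec S$ be the parent polarization. Its component along $\hat k$ is
transferred to the quark with the factor $\alpha+\beta-\gamma$. The off-diagonal
element $\chi_+\chi_-^*$ is multiplied by $\langle\xi_{--}|\xi_{++}\rangle$,
whose real part is $\alpha-\beta$. The part of the quark spin density that is
odd in $\vec S$ is therefore
\begin{equation}
\alpha\,\vec S+\beta\,[2(\vec S\cdot\hat k)\hat k-\vec S]
-\gamma\,(\vec S\cdot\hat k)\hat k+\kappa\,\hat k\times\vec S,
\label{dens}
\end{equation}
with some real $\kappa$. Put $\vec S=\hat z$, project on $\hat n$, and average
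over the direction of $\vec k$, whose polar angle is $\theta$. The last term
drops out because $\hat n$ lies in the plane of $\hat z$ and $\hat k$. This
leaves
\begin{gather}
p_T=\int d^3k\,(\alpha+\beta+\gamma),\qquad
A_T=\int d^3k\,(\alpha R_\alpha+\beta R_\beta+\gamma R_\gamma),\nonumber\\
R_\alpha=\overline{\cos\omega},\qquad
R_\beta=\overline{\cos(2\theta-\omega)},\qquad
R_\gamma=-\tfrac12(R_\alpha+R_\beta).
\label{R}
\end{gather}

In cases (i) and (ii) we have $\omega=0$, and the three factors are $1$, $-1/3$
and $-1/3$. In case (iii) let $v=|\vec k|/(E+m)$ and $w=v^2=(E-m)/(E+m)$.
Equation~(\ref{melosh}) gives
\[
e^{i\omega}=\frac{1+ve^{i\theta}}{1+ve^{-i\theta}}
=ve^{i\theta}+(1-w)\sum_{n\ge0}(-v)^ne^{-in\theta}.
\]
The spherical average of $\cos n\theta$ is $1/(1-n^2)$ for even $n$ and zero for
odd $n$. Hence
\begin{equation}
R_\alpha=(1-w)\Big[1-\sum_{j\ge1}\frac{w^j}{4j^2-1}\Big],\qquad
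R_\beta=-(1-w)\sum_{j\ge0}\frac{w^j}{(2j+1)(2j+3)} .
\label{series}
\end{equation}
The coefficients of each sum add up to $1/2$. It follows that
$0\le R_\alpha\le1-w$ and $0\le R_\alpha+R_\beta\le\frac23(1-w)$. Also
$R_\beta\le0$, and $R_\beta=-\frac13+\frac4{15}w+\ldots$, where all further
coefficients are positive. So all three factors lie between
$-\frac13(1-\frac45w)$ and $1-\frac45w$. Setting $w=0$ in cases (i) and (ii), we
have in all cases
\begin{equation}
-\tfrac13\tilde p_T\le A_T\le\tilde p_T,\qquad
\tilde p_T=\int d^3k\,(\alpha+\beta+\gamma)\left(1-\tfrac45w\right)\le p_T .
\label{third}
\end{equation}
For a dressed quark $p_T=P_T$ and $A_T=h_T$. Thus, \emph{with kinematic spin,}
\begin{equation}
\nu_T\ge\tfrac13
\label{nukin}
\end{equation}
\emph{in every channel, for any coupling, cutoff and number of bosons.}

\section{Spin Fraction Results}

\emph{Arbitrary clouds.} We first apply Eq.~(\ref{third}) to the whole proton,
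taken to be any $J=I=1/2$ state of three quarks and any number of spinless
bosons in a model with kinematic spin. No convolution is assumed. Bosons may be
exchanged between quarks, and the core may be in any orbital or spin-flavor
state.

The three quarks are identical, so the isospin weights of Sect.~II give
\begin{equation}
\Delta u=3A_0+A_1,\qquad \Delta d=2A_1,\qquad \Delta s=3A_s .
\label{dq}
\end{equation}
The mean numbers of quarks outside the bosons are likewise $U=3p_0+p_1$,
$D=2p_1$ and $S=3p_s$. Let $\bar w\ge0$ be the mean of $w$, so that
$\sum_T\tilde p_T=1-\frac45\bar w$. Equation~(\ref{third}) bounds each term of
\begin{align*}
\Delta u-5\Delta d-3\Delta s&=3A_0-9A_1-9A_s,\\
3g_A-2\Delta\Sigma&=3A_0-9A_1-6A_s
\end{align*}
from above by the corresponding $3\tilde p_T$. It also gives
\[
\Delta\Sigma-g_A=4A_1+3A_s\ge-\tfrac13(2D+S).
\]
Let $I_3^{cl}$ be the mean isospin of the cloud. From $U+D+S=3$ and
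$U-D=1-2I_3^{cl}$ we get $2D+S=2+2I_3^{cl}$. Therefore \emph{every such state
obeys}
\begin{align}
\Delta u-5\Delta d-3\Delta s&\le3-\tfrac{12}5\bar w,\label{b1}\\
\Delta\Sigma&\ge\tfrac32(g_A-1)+\tfrac65\bar w,\label{b2}\\
\Delta\Sigma&\ge g_A-\tfrac23\left(1+I_3^{cl}\right).\label{b3}
\end{align}
In terms of $\Delta_8=\Delta u+\Delta d-2\Delta s$, Eq.~(\ref{b1}) implies
$\Delta\Sigma\ge[9(g_A-1)+\Delta_8]/7$. For a cloud of pions with their usual
quark content, $I_3^{cl}=\bar d-\bar u$. With the Gottfried sum
$I_G=\frac13-\frac23(\bar d-\bar u)$, Eq.~(\ref{b3}) then reads
\begin{equation}
\Delta\Sigma\ge g_A+I_G-1 .
\label{b4}
\end{equation}

To see that these bounds are optimal, consider four states with Pauli spins.
\begin{enumerate}
\item[(a)] The SU(6) proton has
$(\Delta u,\Delta d,\Delta s)=(\frac43,-\frac13,0)$.
\item[(b)] The state $x|N\pi\rangle+z|\Delta\pi\rangle$, with SU(6) cores, a
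common $P$-wave pion orbital and $x^2+z^2=1$, has~\cite{Ga}
\[
\Delta\Sigma=U-D=\tfrac13(5z^2-x^2),\qquad
g_A=\tfrac1{27}(5x^2+25z^2+32\sqrt2\,xz).
\]
For $x=\sqrt{2/3}$ and $z=\sqrt{1/3}$ this gives $(\frac79,-\frac49,0)$ and
$I_3^{cl}=\frac13$.
\item[(c)] Couple a decuplet $\Sigma^*$ core to a $K\pi$ cloud with angular
momentum $2$ and isospin $3/2$. By the projection theorem each quark has
polarization $-1/3$, and $(U,D,S)=(\frac23,\frac43,1)$. This gives
$(-\frac29,-\frac49,-\frac13)$.
\item[(d)] In the three-quark $D$ state with quark spin $3/2$~\cite{Gl}, each
quark again has polarization $-1/3$. This gives $(-\frac23,-\frac13,0)$.
\end{enumerate}
These states differ in boson content or orbital angular momentum, so their spin
fractions add without interference. Equality holds in Eq.~(\ref{b1}) for (a),
(b), (c), in Eq.~(\ref{b2}) for (a), (b), and in Eqs.~(\ref{b3}), (\ref{b4}) for
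(a), (b), (d). The measured inputs listed in Table~\ref{tab2} are reached with
probabilities close to $(0.45,0.40,0.15)$, $(0.12,0.88)$ and $(0.53,0.35,0.12)$,
respectively. On the light front the same values are approached as
$\bar w\to0$.

\emph{Independent dressing.} We return to Eq.~(\ref{conv}). The dressing is now
completely general, and need not have kinematic spin. The valence input may come
from any $J=I=1/2$ three-quark wave function of type (i), (ii) or (iii). For such
a state $D=1$, so $p_0=p_1=1/2$ and $-\frac16\le A_{0,1}\le\frac12$.
Equation~(\ref{dq}) then gives
\begin{equation}
-1\le G^0\le\tfrac53,\qquad \Sigma^0\ge G^0-\tfrac23 .
\label{input}
\end{equation}
We use nothing else about the input.

Compare the losses of singlet and isovector spin, channel by channel:
\begin{align*}
1-\rho_0&=2(1-\nu_0)P_0+2(1-\nu_1)P_1+2(1-\nu_s)P_s,\\
1-\rho_3&=2(1-\nu_0)P_0+\tfrac23(1+\nu_1)P_1+P_s .
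\end{align*}
All terms are non-negative, so
\begin{equation}
1-\rho_0\le c\,(1-\rho_3),\qquad
c=\max\left\{\frac53,\ 3\,\frac{1-\nu_1}{1+\nu_1},\ 2(1-\nu_s)\right\}\le3 .
\label{c}
\end{equation}
The entry of an empty channel is omitted. The entry $5/3$ is included for the
last step below.

Suppose that $g_A\ge10/9$, as is true of the measured value. Since
$|\rho_3|\le1$, Eq.~(\ref{input}) forces $g_A\le G^0\le5/3$. Then
$\rho_3=g_A/G^0\ge2/3$, so the lower bound $1-c(1-\rho_3)$ on $\rho_0$ is
non-negative. We may thus multiply it by the positive lower bound on $\Sigma^0$:
\[
\Delta\Sigma\ge H(G^0),\qquad
H(G)=\left(1-c+\frac{c\,g_A}{G}\right)\left(G-\frac23\right).
\]
As $H''=-4cg_A/(3G^3)<0$, the minimum of $H$ on $[g_A,5/3]$ lies at an endpoint.
The endpoint values are
\[
H(g_A)=1-\tfrac53\left(1-\tfrac35g_A\right),\qquad
H(\tfrac53)=1-c\left(1-\tfrac35g_A\right).
\]
Because $c\ge5/3$, we conclude that \emph{every independent dressing with
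$g_A\ge10/9$ obeys}
\begin{equation}
\Delta\Sigma\ \ge\ 1-c\left(1-\tfrac35g_A\right).
\label{master}
\end{equation}
Dropping $h_s$ from $\rho_0$ proves the same bound for $\Delta u+\Delta d$, with
the last entry of $c$ deleted.

For given $g_A$, $\nu_1$ and $\nu_s$, Eq.~(\ref{master}) cannot be improved. If
the first entry of $c$ is the largest, equality holds for an undressed
superposition of the states (a) and (d). Otherwise it holds for SU(6) input with
emission only into the channel whose entry is the largest.

Inserting the non-flip fractions of Sect.~II now gives our main result. We have
$c=5/3$ whenever $\nu_1\ge2/7$ and $\nu_s\ge1/6$, and Eq.~(\ref{master}) then
becomes Eq.~(\ref{main}). By Eqs.~(\ref{nuK}) and (\ref{nupi}),
\emph{$\Delta\Sigma\ge g_A-2/3$ holds for the splitting functions of
Eq.~(\ref{split}) with $m_s\ge m\ge0.325$ GeV.} The coupling is restricted only
by the positivity of the probabilities. By Eq.~(\ref{nukin}), \emph{it also
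holds nonperturbatively for every dressing with kinematic spin.} For the lighter
quarks in Table~\ref{tab1} the tabulated pion fraction allows $c$ to exceed $2$,
so no information on kaons is needed.

Other regulators can be tested through their first moments. The invariant-mass
form factor of Ref.~\cite{SW} gives total probabilities $0.16$ and $0.09$ for
$\pi$ and $K$, and polarized moments $-0.06$ and $-0.01$. Thus
$\nu_\pi\simeq0.31$ and $\nu_K\simeq0.44$, and Eq.~(\ref{main}) applies. The
value $\Delta\Sigma=0.56$ found there belongs to $g_A=1.15$. No valence input
obeying Eq.~(\ref{input}) can restore $g_A$ without raising $\Delta\Sigma$ above
$0.608$.

Equation~(\ref{master}) also tells how much helicity flip the data require. If
$\Delta\Sigma<\frac65g_A-1$, then $c>2$, which only the $T=1$ entry can supply.
Hence
\begin{equation}
\nu_1\le\frac{3-c_*}{3+c_*},\qquad c_*=\frac{1-\Delta\Sigma}{1-3g_A/5}.
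\label{need}
\end{equation}
This gives $\nu_1\le0.025$ for $\Delta\Sigma=0.33$, and $\nu_1<0.09$ for
$\Delta\Sigma=0.41$. The need for nearly pure helicity flip, inferred in
Ref.~\cite{W99} from lowest-order fits, thus holds for any number of bosons and
any valence wave function.

\emph{Repeated emission.} The splitting functions may also be iterated
incoherently, as in chiral evolution equations~\cite{BF}. The first inequality of
Eq.~(\ref{c}) is linear in $\rho_0$ and $\rho_3$, so it suffices to check it for
each sequence of emissions. A sequence has $\rho_0=\prod_i(2\nu_i-1)$. There are
three cases.
\begin{enumerate}
\item The quark never becomes strange and emits no pion. Then $\rho_3=\rho_0$,
and any $c\ge1$ works.
\item It never becomes strange and emits $n\ge1$ pions. Then
$\rho_3=(-1/3)^n\rho_0$. Since $\nu_\pi\le1/2$, we have $|\rho_0|\le1-2\nu_\pi$,
and so $\rho_0-c\rho_3\ge-(1+c/3)(1-2\nu_\pi)$. This is at least $1-c$ for
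$c\ge3(1-\nu_\pi)/(1+\nu_\pi)$.
\item It becomes strange at some step. Then $\rho_3=0$, and $c\ge2$ always works.
So does $c=5/3$ if every factor $2\nu_i-1$ is at least $-2/3$. For constituent
masses Eq.~(\ref{nuK}) ensures this for all steps except $s\to u,d$.
\end{enumerate}
The last two rows of Table~\ref{tab1} therefore survive any number of emissions.
So does the first row if strange quarks do not emit kaons, and in particular for
two flavors. With all octet transitions included, constituent quarks obey
$\Delta\Sigma\ge\frac65g_A-1$.

\begin{table}[tbh]
\caption{\label{tab2}Lower bounds on the quark spin of the proton, for
$g_A=1.2754$~\cite{PDG}, $\Delta_8=0.586\pm0.031$ (as used in
Ref.~\cite{HERMES}) and $\bar d-\bar u=0.118\pm0.012$~\cite{E866}.}
\begin{tabular}{|l|c|c|}
\hline
Assumptions & Bound & Value\\
\hline
\emph{Independent dressing} & & \\
\quad one boson, $m\ge0.325$ GeV & $g_A-2/3$ & 0.608\\
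\quad any number of bosons, kinematic spin & $g_A-2/3$ & 0.608\\
\quad repeated octet emission, $m\ge0.325$ GeV & $6g_A/5-1$ & 0.530\\
\quad unrestricted, including pure helicity flip & $9g_A/5-2$ & 0.295\\
\hline
\emph{Arbitrary correlations, kinematic spin} & & \\
\quad any pion cloud & $g_A+I_G-1$ & $0.530\pm0.008$\\
\quad any cloud, $\Delta_8$ given & $[9(g_A-1)+\Delta_8]/7$ & $0.438\pm0.005$\\
\quad any cloud & $3(g_A-1)/2$ & 0.413\\
\hline
HERMES~\cite{HERMES}: $\Delta\Sigma$ at 5 GeV$^2$ & & $0.330\pm0.039$\\
Lattice QCD~\cite{ETM}: $\Delta u+\Delta d$ at 4 GeV$^2$ & & $0.458\pm0.016$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab2} compares the bounds with the data. Equation~(\ref{main}) lies
seven standard deviations above the HERMES value. Its version for
$\Delta u+\Delta d$ lies nine above the lattice value, which uses neither SU(3)
symmetry nor a small-$x$ extrapolation. An arbitrary pion cloud misses these two
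values by at least about five and four standard deviations.

The bounds for unrestricted three-flavor clouds are less decisive. They exceed
the HERMES value by two to three standard deviations, and the lattice value of
$\Delta u+\Delta d$ alone does not contradict them. By Eq.~(\ref{b3}), however,
$\Delta\Sigma\le0.42$ requires $I_3^{cl}>0.28$, more than twice the measured
$\bar d-\bar u$. On the light front, Eq.~(\ref{b2}) exceeds $1/2$ once
$\bar w\ge0.073$, which is the value of $w$ at $|\vec k|\simeq0.58\,m$.

\section{Conclusions}

The failure of the constituent chiral quark model reported in
Refs.~\cite{W99,SW} does not depend on the valence distributions or the coupling
strength chosen there. At the measured $g_A$ the optimal bound is
$\Delta\Sigma\ge0.608$. With the splitting functions of Eq.~(\ref{split}),
iterated any number of times, $\Delta\Sigma$ remains above $1/2$ for all quark
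masses down to $0.14$ GeV.

For models with kinematic spin the obstruction follows from rotational and
isospin invariance alone. Equations~(\ref{b1})--(\ref{b4}) then include
multi-boson states, boson exchange between quarks and configuration mixing
exactly. For the full light-front field theory, with its interacting spin
operator and coherent multiple emission, we have not bounded $\nu_1$ from below.
Equations~(\ref{master}) and (\ref{need}) still apply to such a dressing within
the convolution picture.

Like Ref.~\cite{W99}, we have compared the model spin fractions directly with
those measured at a few GeV$^2$. The bounds do not cover pair or exchange terms
in the axial current~\cite{QCW,MT}, a polarized Dirac sea~\cite{Wa}, or mesonic
and anomalous contributions and singlet evolution~\cite{SW,LWLT}. They do fix
how large such effects must be. For example, a pure flavor-singlet correction to
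a model obeying Eq.~(\ref{main}) must remove at least $0.28\pm0.04$ from
$\Delta\Sigma$ to reach the HERMES value.

\begin{thebibliography}{99}
\bibitem{HERMES} A. Airapetian {\it et al.} (HERMES), Phys. Rev. D {\bf 75},
012007 (2007). We add the quoted errors in quadrature.
\bibitem{PDG} R. L. Workman {\it et al.} (Particle Data Group), Prog. Theor.
Exp. Phys. {\bf 2022}, 083C01 (2022).
\bibitem{W99} H. J. Weber, {\it Proton Spin Based On Chiral Dynamics},
hep-ph/9904405.
\bibitem{W98} H. J. Weber, {\it Proton Structure Functions from Chiral Dynamics
and QCD Constraints}, hep-ph/9804394.
\bibitem{SW} K. Suzuki and W. Weise, Nucl. Phys. A {\bf 634}, 141 (1998).
\bibitem{MG} A. Manohar and H. Georgi, Nucl. Phys. B {\bf 234}, 189 (1984).
\bibitem{EHQ} E. J. Eichten, I. Hinchliffe and C. Quigg, Phys. Rev. D {\bf 45},
2269 (1992).
\bibitem{CL} T. P. Cheng and L.-F. Li, Phys. Rev. Lett. {\bf 74}, 2872 (1995).
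\bibitem{WSK} H. J. Weber, X. Song and M. Kirchbach, hep-ph/9701266.
\bibitem{ZM} X. Zhang and B.-Q. Ma, arXiv:1206.0808.
\bibitem{Ga} G. T. Garvey, arXiv:1001.4547, Eqs.~(5), (6) and (8).
\bibitem{QCW} D. Qing, X.-S. Chen and F. Wang, Phys. Rev. D {\bf 58}, 114032
(1998).
\bibitem{MT} F. Myhrer and A. W. Thomas, Phys. Lett. B {\bf 663}, 302 (2008).
\bibitem{LWLT} H. Li, P. Wang, D. B. Leinweber and A. W. Thomas,
arXiv:1512.02354.
\bibitem{Cao} X. Cao, S. Cheng, Y. Duan, Y. Li, S. Xu and X. Zhao,
arXiv:2601.13567.
\bibitem{HT} E. M. Henley and W. Thirring, {\it Elementary Quantum Field Theory}
(McGraw-Hill, New York, 1962).
\bibitem{Na} O. Nachtmann, Nucl. Phys. B {\bf 38}, 397 (1972).
\bibitem{DS} E. Di Salvo, hep-ph/0311015.
\bibitem{Me} H. J. Melosh, Phys. Rev. D {\bf 9}, 1095 (1974).
\bibitem{Ma} B.-Q. Ma, J. Phys. G {\bf 17}, L53 (1991); S. J. Brodsky and
F. Schlumpf, hep-ph/9402214.
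\bibitem{KP} B. D. Keister and W. N. Polyzou, Adv. Nucl. Phys. {\bf 20}, 225
(1991).
\bibitem{Gl} S. L. Glashow, Physica A {\bf 96}, 27 (1979).
\bibitem{BF} R. D. Ball and S. Forte, Nucl. Phys. B {\bf 425}, 516 (1994).
\bibitem{E866} R. S. Towell {\it et al.} (E866/NuSea), Phys. Rev. D {\bf 64},
052002 (2001).
\bibitem{ETM} C. Alexandrou {\it et al.}, arXiv:2611.10816.
\bibitem{Wa} M. Wakamatsu, arXiv:2606.03042.
\end{thebibliography}
\end{document}
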